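\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\tP}{\widetilde{\mathsf P}}
\newcommand{\tE}{\widetilde{\mathsf E}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\refname}{Bibliography}

\begin{document}

\title[Gaussian tails for random walk in random scenery]
{A short proof of Gaussian tail asymptotics\\ for random walk in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F10; Secondary 60K37}

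\begin{abstract}
Fleischmann, M\"orters and Wachtel showed that, under Cram\'er's condition and in dimensions $d\ge4$, the annealed tail of a random walk in random scenery is asymptotically equal to a Gaussian tail for deviations of size $o(n^{2/3}/\log^{3/2}n)$. We give a short proof, which also covers $d=3$ and all deviations of size $o(n^{2/3})$. Double self-intersections are controlled by one induction on the length of the walk, and triple self-intersections by Jensen's inequality. As a complement, we derive the three planar moderate deviation regimes in a single argument from a theorem of Bass, Chen and Rosen.
\end{abstract}

\maketitle

\section{Introduction}

Random walk in random scenery, which goes back to Kesten and Spitzer~\cite{KS79} and Borodin~\cite{Bo79}, is a sum of identically distributed variables that depend on each other only through the self-intersections of a random walk. In dimensions $d\ge3$ this dependence is weak, and one expects the Gaussian approximation of the tail to hold as far out as it does for independent summands. We show that this is so, and that it follows from elementary estimates.

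Let $\{S_n\colon n\ge0\}$ be a random walk on $\Z^d$ with $S_0=0$, and let the scenery $\{\xi(z)\colon z\in\Z^d\}$ be an i.i.d.\ family, independent of the walk. Writing $\ell_n(z):=\#\{1\le k\le n\colon S_k=z\}$ for the local times, we study
$$X_n:=\sum_{k=1}^n\xi(S_k)=\sum_{z\in\Z^d}\ell_n(z)\,\xi(z).$$
Our \emph{assumptions} are those of~\cite{FMW08}. The walk is symmetric, its steps generate $\Z^d$, and they have a finite, nondegenerate covariance matrix~$\Gamma$. The scenery satisfies, for some $\theta>0$,
\begin{equation}\label{cramer}
\me\,\xi(0)=0,\qquad \sigma^2:=\me\,\xi(0)^2>0,\qquad \me|\xi(0)|^3<\infty,\qquad \me\, e^{\theta\xi(0)}<\infty .
\end{equation}

For $d\ge3$ let $G(0):=\sum_{k\ge0}\prob\{S_k=0\}$ and $\gamma:=2G(0)-1\ge1$. By~\cite{KS79}, $X_n/\sqrt n$ is asymptotically normal with variance $\sigma^2\gamma$. Fleischmann, M\"orters and Wachtel~\cite{FMW08} proved that, for $d\ge4$, the probability $\prob\{X_n\ge b_n\}$ is asymptotically equal to the corresponding Gaussian tail if $n^{1/2}\ll b_n\ll n^{2/3}/\log^{3/2}n$. For $d=3$ and $d=2$ they found its logarithmic asymptotics. Deviation speeds for simple random walk in $d\ge5$ and $d=3$ were determined by Asselah and Castell~\cite{AC07} and Asselah~\cite{As08}, and self-normalised versions of the problem were later treated by Feng, Shao and Zeitouni~\cite{FSZ21} and Peretz~\cite{Pe20}.

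Given the walk, $X_n$ is a sum of independent variables, and Cram\'er's change of measure~\cite{Cr38} leads to error terms involving
$$Q_n:=\sum_z\ell_n(z)^2,\qquad T_n:=\sum_z\ell_n(z)^3,\qquad L_n:=\max_z\ell_n(z).$$
Most of the work in~\cite{FMW08} goes into concentration inequalities for $Q_n$ and $T_n$. These rest on Green's function estimates, on combinatorial moment bounds for double and triple intersections, and on an inequality of Nagaev, and they differ from one dimension to the next. We keep the conditioning and the change of measure, and avoid all of this by three observations.
\begin{itemize}
\item With a tilting parameter that does not depend on the walk, there is no saddle point equation to solve. The error is governed by $n^{-2/3}|Q_n-\gamma n|$ and $T_n/Q_n$, and a bounded exponential moment for each is all that is needed.
\item The scale $n^{2/3}$ is generous for $Q_n$. Doubling the time multiplies it by $2^{2/3}$, whereas adding an independent copy multiplies fluctuations only by $2^{1/2}$. The margin pays for H\"older's inequality, so that a plain induction closes.
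\item The ratio $T_n/Q_n$ is a weighted average of local times. By Jensen's inequality it inherits an exponential moment from the local time at a single site, so triple intersections need no analysis of their own.
\end{itemize}

Bisecting the path and combining the scales by H\"older's inequality is an established method for exponential moments of self-intersection local times. See Le Gall~\cite{LG94} and Bass, Chen and Rosen~\cite{BCR06} for $d=2$, and Chen~\cite{Ch08} for exponential integrability in $d\ge3$. A dyadic decomposition is also used in~\cite{FMW08}. Our variant bounds the interaction of the two halves, through Khas'minskii's lemma~\cite{Kh59}, by the self-intersection local time of the first half, so that a truncation of $Q_n$ is passed down the induction. Bounds on the Green potential of a path in terms of how spread out it is also appear in the work of Asselah and Schapira~\cite{AS17} on the range.

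\section{Main results}

Let $\Phi$ be the standard normal distribution function, and write $a_n\ll b_n$ if $a_n/b_n\to0$.

\begin{theorem}[Precise asymptotics in dimensions $d\ge3$]\label{main}
If $d\ge3$ and $n^{1/2}\ll b_n\ll n^{2/3}$, then
$$\prob\{X_n\ge b_n\}\sim1-\Phi\bigg(\frac{b_n}{\sqrt{\sigma^2\,n\,(2G(0)-1)}}\bigg)\qquad\text{as }n\uparrow\infty .$$
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1]{FMW08}, with $a_n=n^{2/3}$ as the regularly varying sequence of that statement. Taking logarithms gives the moderate deviation principle for $d\ge3$, \cite[Theorem~3]{FMW08}. (Numbers refer to the arXiv version.) We have not found the case $d=3$, or the full range $b_n\ll n^{2/3}$, in the literature.
\end{remark}

\begin{remark}
The proof quotes two classical facts. The first is the bound
\begin{equation}\label{heat}
\sup_z\prob\{S_j=z\}\le C\,(j+1)^{-d/2}\qquad\text{for all }j\ge0,
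\end{equation}
see \cite[P7.6]{Sp76}, and nothing else about the walk is used. The second is the Berry--Esseen inequality \cite[Theorem~V.3]{Pe75}: if $Y$ is a finite sum of independent variables $Y_i$ and has mean $\mu$ and variance $v^2>0$, then, with an absolute constant~$C$,
\begin{equation}\label{BE}
\sup_y\Big|P\{Y\le y\}-\Phi\Big(\frac{y-\mu}{v}\Big)\Big|\le\frac{C}{v^3}\sum_iE|Y_i-EY_i|^3 .
\end{equation}
\end{remark}

The planar result of \cite{FMW08} is a separate matter, but our tools shorten its proof as well. Let $\varkappa$ be the best constant in the inequality $\|f\|_4\le\varkappa\|\nabla f\|_2^{1/2}\|f\|_2^{1/2}$ on $\R^2$, and put $J:=\sqrt{\det\Gamma}/(2\varkappa^4)$. For $d=2$, Bass, Chen and Rosen \cite[Lemma~2.4 and Theorem~1.1]{BCR06} proved that
\begin{gather}
m_n:=\me Q_n\sim\frac{n\log n}{\pi\sqrt{\det\Gamma}},\label{mean2}\\
\log\prob\{Q_n-m_n\ge ny_n\}\sim-Jy_n\qquad\text{whenever }1\ll y_n\ll n.\label{BCR}
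\end{gather}
They assume strong aperiodicity for simplicity, while in \cite{FMW08} both statements are used without it. We take the same two statements as our input.

\begin{theorem}[Moderate deviations in dimension $d=2$]\label{planar}
Let $d=2$, and let the walk satisfy \eqref{mean2} and \eqref{BCR}. If $\sqrt{n\log n}\ll b_n\ll n/\log n$, then
$$\log\prob\{X_n\ge b_n\}\sim-r_n,\qquad\text{where}\quad r_n:=\min_{q\ge m_n}\Big\{\frac{b_n^2}{2\sigma^2q}+J\,\frac{q-m_n}{n}\Big\}.$$
\end{theorem}

\begin{remark}
The minimum is attained at $q_n:=\max\{m_n,\ b_n\sqrt{n/(2J\sigma^2)}\}$. Hence
$$r_n\sim\frac{b_n^2}{n\log n}\,\frac{\pi\sqrt{\det\Gamma}}{2\sigma^2}\quad\text{if }b_n\ll\sqrt n\log n,
\qquad r_n\sim\frac{b_n}{\sqrt n}\,\frac{(\det\Gamma)^{1/4}}{\sigma\varkappa^2}\quad\text{if }b_n\gg\sqrt n\log n .$$
For $b_n=a\sqrt n\log n$ the ratio $r_n/\log n$ tends to $\pi a^2\sqrt{\det\Gamma}/(2\sigma^2)$ if $a\le\sigma/(\pi\varkappa^2(\det\Gamma)^{1/4})$, and to $a(\det\Gamma)^{1/4}/(\sigma\varkappa^2)-1/(2\pi\varkappa^4)$ otherwise. These are the three cases of \cite[Theorem~6]{FMW08}.
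\end{remark}

Section~\ref{walk} contains the estimates for the walk, and Section~\ref{tilt} completes the proof of Theorem~\ref{main}. Section~\ref{plane} concerns only Theorem~\ref{planar}.

We write $\sP$, $\sE$ when the walk is fixed and only the scenery is random, and $\me[Y;A]$ for the expectation of $Y$ over an event~$A$. The positive constants $c$, $C$, and those implicit in $O(\cdot)$, may change from line to line. They depend only on $\theta$ and on the laws of $S_1$ and~$\xi(0)$.

\section{Exponential moments of self-intersection local times}\label{walk}

Note that $Q_n$ counts the pairs $(i,j)\in\{1,\dots,n\}^2$ with $S_i=S_j$. In particular $Q_n\ge n$ and, for $d\ge3$, by \eqref{heat},
\begin{equation}\label{mean}
0\le\gamma n-\me Q_n=2\sum_{j\ge1}\min\{j,n\}\,\prob\{S_j=0\}\le C\sqrt n .
\end{equation}
The aim of this section is the following result.

\begin{prop}\label{conc}
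If $d\ge3$, then for all $n\ge1$,
\begin{itemize}
\item[(a)] $\me\big[\exp\{c\,n^{-2/3}|Q_n-\gamma n|\};\,Q_n\le2\gamma n\big]\le C$;
\item[(b)] $\prob\{Q_n>2\gamma n\}\le Cn\exp\{-c\,n^{1/3}\}$;
\item[(c)] $\me\exp\{c\,T_n/Q_n\}\le C$.
\end{itemize}
\end{prop}

\subsection{Proof of Proposition~\ref{conc}(a) and (b)}

We begin with Khas'minskii's lemma and an interpolation bound for the constant that appears in it.

\begin{lemma}\label{khas}
Let $f\colon\Z^d\to[0,\infty)$, $N\ge0$, and suppose that $\sum_{j=0}^N\me f(x+S_j)\le u$ for all $x\in\Z^d$. Then
$$\me\Big(\sum_{j=0}^Nf(x+S_j)\Big)^k\le k!\,u^k\qquad\text{for all }x\in\Z^d,\ k\ge1.$$
\end{lemma}

\begin{proof}
The $k$th power is at most $k!\sum_{0\le j_1\le\dots\le j_k\le N}\prod_if(x+S_{j_i})$. Take expectations and sum over $j_k,j_{k-1},\dots,j_1$ in turn. By the Markov property each sum contributes a factor of at most~$u$.
\end{proof}

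\begin{lemma}\label{potential}
If $d\ge3$, there is a constant $C_1$ such that, for every finitely supported $f\colon\Z^d\to[0,\infty)$ and every $x\in\Z^d$,
$$\sum_{j\ge0}\me f(x+S_j)\le C_1\big(\|f\|_1\,\|f\|_2^2\big)^{1/3}.$$
\end{lemma}

\begin{proof}
By \eqref{heat}, the law of $S_j$ has supremum norm at most $C(j+1)^{-3/2}$, and hence $\ell^2$-norm at most $C(j+1)^{-3/4}$. Therefore
$$\me f(x+S_j)\le C\min\big\{\|f\|_2\,(j+1)^{-3/4},\ \|f\|_1\,(j+1)^{-3/2}\big\}.$$
Let $f\neq0$ and $R:=(\|f\|_1/\|f\|_2)^{4/3}\ge1$. Using the first bound for $j+1\le R$ and the second for $j+1>R$, the sum is at most $C(\|f\|_2R^{1/4}+\|f\|_1R^{-1/2})=2C(\|f\|_1\|f\|_2^2)^{1/3}$.
\end{proof}

The next lemma is the main step. We write $\overline Y:=Y-\me Y$.

\begin{lemma}\label{induction}
If $d\ge3$, there are constants $a,B>0$ such that, for all $n\ge1$, $K\ge1$ and all real $\lambda$ with $|\lambda|\le a(nK)^{-1/3}$,
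$$\me\big[e^{\lambda\overline Q_n};\,Q_n\le K\big]\le\exp\{B\lambda^2n^{4/3}\}.$$
\end{lemma}

\begin{proof}
We fix $K$ and use induction on $n$. The case $n=1$ is trivial, as $\overline Q_1=0$. For $n\ge2$ put $m:=\lceil n/2\rceil$ and $m':=n-m$, so that $1\le m'\le m\le2n/3$. Let $\F$ be the $\sigma$-field generated by $S_1,\dots,S_m$. Then
$$Q_n=Q_m+Q'+2A,\qquad A:=\sum_{j=1}^{m'}\ell_m(S_{m+j}),$$
where $Q'$ counts the pairs $(i,j)\in\{m+1,\dots,n\}^2$ with $S_i=S_j$. It is independent of $\F$ and has the law of~$Q_{m'}$.

\emph{First}, we estimate the cross term. Conditionally on $\F$, Lemmas~\ref{khas} and~\ref{potential} with $f=\ell_m$ give
$$\me[A^k\mid\F]\le k!\,u^k\qquad\text{with }u:=C_1(mQ_m)^{1/3}.$$
Let $|t|\le(2C_1)^{-1}(nK)^{-1/3}$. On $\{Q_m\le K\}$ we have $|t|u\le1/2$, so the exponential series yields
$$\me[e^{tA}\mid\F]\le1+t\,\me[A\mid\F]+2t^2u^2 .$$
The right hand side is at least $1-|t|u+2t^2u^2$, which is positive whatever the value of $u$. We may therefore integrate it over the whole space, and get
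$$\me[e^{tA};\,Q_m\le K]\le1+t\,\me A+2t^2\,\me u^2\le\exp\{t\,\me A+2t^2\,\me u^2\}.$$
By Jensen's inequality and \eqref{mean}, $\me u^2\le C_1^2(\gamma m^2)^{2/3}$. With $C_2:=2C_1^2\gamma^{2/3}$ we conclude that
\begin{equation}\label{cross}
\me\big[e^{t\overline A};\,Q_m\le K\big]\le\exp\{C_2t^2n^{4/3}\}.
\end{equation}

\emph{Second}, we combine the three terms. Since $(9/8)^3<3/2$, we have $\rho:=\frac98(\frac23)^{1/3}<1$. Choose
$$a:=\frac1{36\,C_1},\qquad B:=\frac{36\,C_2}{1-\rho}.$$
If $|\lambda|\le a(nK)^{-1/3}$, then \eqref{cross} applies to $t=18\lambda$. Moreover $\frac98|\lambda|\le a(mK)^{-1/3}$, so the induction hypothesis applies to $\frac98\lambda$ at the times $m$ and $m'$. On $\{Q_n\le K\}$ both $Q_m$ and $Q'$ are at most $K$. H\"older's inequality with exponents $\frac98$ and $9$, and the independence of $Q_m$ and $Q'$, now give
\begin{align*}
\me\big[e^{\lambda\overline Q_n};Q_n\le K\big]
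&\le\Big(\me\big[e^{\frac98\lambda\overline Q_m};Q_m\le K\big]\,\me\big[e^{\frac98\lambda\overline Q_{m'}};Q_{m'}\le K\big]\Big)^{\frac89}\,
\me\big[e^{18\lambda\overline A};Q_m\le K\big]^{\frac19}\\
&\le\exp\big\{\tfrac98B\lambda^2\big(m^{4/3}+(m')^{4/3}\big)+36\,C_2\lambda^2n^{4/3}\big\}.
\end{align*}
As $m^{4/3}+(m')^{4/3}\le(2n/3)^{1/3}n$, the exponent is at most $(\rho B+36\,C_2)\lambda^2n^{4/3}=B\lambda^2n^{4/3}$.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{conc}(a) and (b)]
Take $K:=4\gamma n$ and $\lambda:=a(nK)^{-1/3}$, which is a constant multiple of $n^{-2/3}$. Lemma~\ref{induction}, applied to $\pm\lambda$, shows that
\begin{equation}\label{allk}
\me\big[e^{\lambda|\overline Q_k|};\,Q_k\le4\gamma n\big]\le C\qquad\text{for all }1\le k\le n.
\end{equation}
Together with \eqref{mean}, the case $k=n$ gives (a). For (b), suppose that $Q_n>2\gamma n$, and let $k$ be the first time at which $Q_k>2\gamma n$. Since $Q_k-Q_{k-1}=2\ell_k(S_k)-1\le2n$, we have $Q_k\le4\gamma n$, and $\overline Q_k\ge\gamma n$ by \eqref{mean}. For each fixed $k$ these two inequalities hold together with probability at most $Ce^{-\lambda\gamma n}$, by \eqref{allk}. Summing over $k$ proves~(b).
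\end{proof}

\subsection{Large local times, and proof of Proposition~\ref{conc}(c)}

Let $g_n:=\sum_{j=0}^n\sup_z\prob\{S_j=z\}$. By \eqref{heat}, $g_n\le C$ if $d\ge3$, and $g_n\le C\log(n+1)$ if $d=2$. The following bound is standard.

\begin{lemma}\label{local}
For all $n\ge1$ and $y>0$,
$$\me\sum_{z\colon\ell_n(z)>0}e^{\ell_n(z)/(2g_n)}\le2n,\qquad\text{and hence}\qquad\prob\{L_n>y\}\le2n\,e^{-y/(2g_n)}.$$
\end{lemma}

\begin{proof}
Let $N_k:=\#\{k\le j\le n\colon S_j=S_k\}$. Lemma~\ref{khas}, for the indicator function of the origin, gives $\me\, e^{N_k/(2g_n)}\le2$. If $k\ge1$ is the time of the first visit to $z$, then $\ell_n(z)=N_k$. So the sum over $z$ is at most $\sum_{k=1}^ne^{N_k/(2g_n)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conc}(c)]
Let $c:=1/(4\sup_ng_n)$. Jensen's inequality for the probability weights $\ell_n(z)^2/Q_n$, and the bound $Q_n\ge n$, give
$$e^{c\,T_n/Q_n}\le\sum_z\frac{\ell_n(z)^2}{Q_n}\,e^{c\ell_n(z)}\le\frac Cn\sum_{z\colon\ell_n(z)>0}e^{2c\ell_n(z)} .$$
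By Lemma~\ref{local} the right hand side has bounded expectation.
\end{proof}

\section{Precise asymptotics in dimensions $d\ge3$: Proof of Theorem~\ref{main}}\label{tilt}

For the scenery we use the following form of Cram\'er's argument; compare \cite[Proposition~19]{FMW08}. It does not require the error term $\eps$ to be small, which allows us to integrate it over the walk.

\begin{prop}\label{scenery}
Let $x\ge1$, and let $t_z\in[0,\theta/2]$, $z\in\Z^d$, be numbers of which only finitely many are nonzero. Put
$$Z:=\sum_zt_z\,\xi(z),\qquad\eps:=\Big|\sigma^2\sum_zt_z^2-x^2\Big|+\sum_zt_z^3 .$$
Then
$$\bigg|\frac{\sP\{Z\ge x^2\}}{1-\Phi(x)}-1\bigg|\le e^{C\eps}-1 .$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ be large, and put
$$x:=\frac{b_n}{\sqrt{\sigma^2\gamma n}},\qquad h:=\frac{b_n}{\sigma^2\gamma n},\qquad\delta_n:=\frac{b_n}{n^{2/3}} .$$
Then $x\to\infty$, $\delta_n\to0$ and $h=O(\delta_nn^{-1/3})$. On the event
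$$E_n:=\{Q_n\le2\gamma n,\ hL_n\le\theta/2\}$$
we apply Proposition~\ref{scenery} with $t_z=h\ell_n(z)$. Here $\{Z\ge x^2\}=\{X_n\ge b_n\}$ and
$$\eps=\sigma^2h^2|Q_n-\gamma n|+h^3T_n\le C\delta_n^2\,W_n,\qquad\text{where }W_n:=\frac{|Q_n-\gamma n|}{n^{2/3}}+\frac{T_n}{Q_n}.$$
Averaging over the walk, we obtain
\begin{equation}\label{final}
\bigg|\frac{\prob\{X_n\ge b_n\}}{1-\Phi(x)}-1\bigg|\le\me\big[e^{C\delta_n^2W_n}-1;\,E_n\big]+\frac{\prob(E_n^{\rm c})}{1-\Phi(x)} .
\end{equation}
Proposition~\ref{conc}(a),(c) and the Cauchy--Schwarz inequality give $\me[e^{cW_n};E_n]\le C$. Since $e^{sy}-1\le se^y$ for $0\le s\le1$, the first term on the right of \eqref{final} is $O(\delta_n^2)$. Proposition~\ref{conc}(b) and Lemma~\ref{local} give $\prob(E_n^{\rm c})\le Cn\exp\{-cn^{1/3}\}$. On the other hand, $1-\Phi(x)\ge e^{-x^2}$ for large $x$, and $x^2=o(n^{1/3})$. So the second term also tends to zero.
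\end{proof}

\begin{proof}[Proof of Proposition~\ref{scenery}]
By \eqref{cramer}, the function $\Lambda(t):=\log\sE\, e^{t\xi(0)}$ is nonnegative and three times continuously differentiable on $[0,\theta/2]$, and $\sE[|\xi(0)|^3e^{t\xi(0)}]$ is bounded there. By Taylor's formula, on this interval
\begin{equation}\label{taylor}
\text{each of}\quad2\Lambda(t),\quad t\Lambda'(t),\quad t^2\Lambda''(t)\quad\text{equals}\quad\sigma^2t^2+O(t^3).
\end{equation}
Define a probability measure by $d\tP:=\exp\{Z-\sum_z\Lambda(t_z)\}\,d\sP$, and let $Y:=Z-x^2$. Under $\tP$ the variables $t_z\xi(z)$ are still independent, with means $t_z\Lambda'(t_z)$, variances $t_z^2\Lambda''(t_z)$ and third absolute central moments $O(t_z^3)$. Writing $\mu$ and $v^2$ for the mean and variance of $Y$ under~$\tP$, we get from \eqref{taylor} that
\begin{equation}\label{tilted}
\mu=O(\eps),\qquad v^2=x^2+O(\eps),\qquad d\sP=e^{-x^2/2+O(\eps)}\,e^{-Y}\,d\tP .
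\end{equation}

We claim that
$$\Delta:=\sup_y\big|\tP\{Y\le y\}-\Phi(y/x)\big|\le C\eps/x .$$
If $v<x/2$, then $x^2\le C\eps$ by \eqref{tilted}, and the claim follows from $\Delta\le1\le x$. Otherwise we use \eqref{BE} and the elementary bound $|\Phi((y-\mu)/v)-\Phi(y/x)|\le|\mu|/v+|\log(v/x)|$ to get
$$\Delta\le C\Big(\frac{\eps}{x^3}+\frac{|\mu|}{x}+\frac{|v^2-x^2|}{x^2}\Big)\le\frac{C\eps}x .$$

Consequently $\tE[e^{-Y};Y\ge0]=\int_0^\infty e^{-y}\,\tP\{0\le Y\le y\}\,dy$ differs by at most $2\Delta$ from
$$\int_0^\infty e^{-y}\big(\Phi(y/x)-\tfrac12\big)\,dy=e^{x^2/2}\big(1-\Phi(x)\big).$$
This quantity is at least $c/x$, so the relative error is $O(\eps)$. By the last relation in \eqref{tilted},
$$\sP\{Z\ge x^2\}=e^{-x^2/2+O(\eps)}\,\tE[e^{-Y};Y\ge0]=\big(1-\Phi(x)\big)\,e^{O(\eps)}\big(1+O(\eps)\big).$$
The assertion follows, because $|e^{O(\eps)}(1+O(\eps))-1|\le e^{C\eps}(1+C\eps)-1\le e^{2C\eps}-1$.
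\end{proof}

\section{Moderate deviations in dimension $d=2$: Proof of Theorem~\ref{planar}}\label{plane}

Recall the minimiser $q_n$, and put $\beta_n:=b_n^2/(2\sigma^2q_n^2)$. Then $\beta_n\le J/n$, with equality unless $q_n=m_n$. Hence
$$r_n=\beta_nq_n+J\,\frac{q_n-m_n}n=\beta_n(2q_n-m_n).$$
In particular $r_n$ is of the order of $\beta_nq_n$, that is, of $\min\{b_n^2/m_n,\,b_n/\sqrt n\}$. By \eqref{mean2} and the assumption on $b_n$, this gives $1\ll r_n\ll\sqrt n/\log n$. Lemma~\ref{local} therefore shows that, for every fixed $\delta>0$ and all large~$n$,
\begin{equation}\label{max2}
\prob\{L_n>\delta\sqrt n\}\le e^{-2r_n}.
\end{equation}
In both parts of the proof we fix $\eta\in(0,1)$, then take $\delta\in(0,1)$ small and $n$ large, and let $\eta\downarrow0$ at the end.

\subsection{Proof of the upper bound}

Let $h:=(1-\eta)b_n/(\sigma^2q_n)\le Cn^{-1/2}$. If $\delta$ is small and $L_n\le\delta\sqrt n$, then \eqref{taylor} gives $\Lambda(t)\le\sigma^2t^2/(2(1-\eta))$ for all $0\le t\le hL_n$. By the exponential Chebyshev inequality,
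$$\sP\{X_n\ge b_n\}\le e^{-(1-\eta)\beta_n(2q_n-Q_n)}\le e^{-(1-\eta)r_n}\,e^{(1-\eta)J(Q_n-m_n)^+/n},$$
and also $Q_n\le nL_n\le n^{3/2}$. In view of \eqref{max2}, it remains to show that
\begin{equation}\label{subcrit}
\sup_n\me\big[e^{(1-\eta)J(Q_n-m_n)^+/n};\,Q_n\le n^{3/2}\big]<\infty .
\end{equation}
There is a $y_0$ such that $\prob\{Q_n-m_n\ge ny\}\le e^{-(1-\eta/2)Jy}$ whenever $y_0\le y\le\sqrt n$. Indeed, otherwise there would be counterexamples $y_n\to\infty$ along a subsequence, and setting $y_n:=\sqrt n$ for all other $n$ would contradict \eqref{BCR}. Integrating this tail bound gives \eqref{subcrit}.\qed

\subsection{Proof of the lower bound}

Let $F_n:=\{Q_n\ge q_n,\ L_n\le\delta\sqrt n\}$. From \eqref{BCR} with $y_n:=(q_n-m_n)/n+\sqrt{r_n}$, and from \eqref{max2}, we get
\begin{equation}\label{cost}
\log\prob(F_n)\ge-J\,\frac{q_n-m_n}{n}-o(r_n).
\end{equation}
Fix a walk in $F_n$, and use the notation of Proposition~\ref{scenery} and its proof with
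$$x:=\frac{(1+\eta)\,b_n}{\sigma\sqrt{q_n}},\qquad h:=\frac{x}{\sigma\sqrt{Q_n}}\le Cn^{-1/2},\qquad t_z:=h\ell_n(z)\le C\delta .$$
Then $x^2=2(1+\eta)^2\beta_nq_n\to\infty$ and $\sigma^2\sum_zt_z^2=x^2$, so that $\eps\le C\delta x^2$. By \eqref{tilted}, $\tE Y^2\le C(x+\eps)^2$. For small $\delta$ and large $n$, Chebyshev's inequality thus gives $\tP\{|Y|\le\eta x^2/2\}\ge1/2$. On this event
$$hX_n=x^2+Y\ge(1-\eta/2)\,x^2\ge x^2/(1+\eta)\ge hb_n .$$
Using \eqref{tilted} once more, and decreasing $\delta$ if necessary, we obtain uniformly on $F_n$ that
$$\sP\{X_n\ge b_n\}\ge\tfrac12\,e^{-x^2/2-C\eps-\eta x^2/2}\ge\tfrac12\,e^{-(1+2\eta)(1+\eta)^2\beta_nq_n}.$$
Together with \eqref{cost}, this yields $\log\prob\{X_n\ge b_n\}\ge-(1+2\eta)(1+\eta)^2r_n-o(r_n)$.\qed

\end{document}
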